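\documentclass{article}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dist}{\operatorname{dist}}

\title{Weak Local Rules and Subperiods: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Bédaride and Fernique proved that if a planar octagonal tiling has {\em weak local rules}, then its slope is determined by its {\em subperiods}.
We give a short proof, based on a single construction: tilt the slope while keeping its subperiods, then repair the few defects that this creates.
\end{abstract}

\section{Introduction}
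\label{sec:introduction}

Cut and project tilings are a standard model of quasicrystals, and local rules stand for the short-range forces which hold these materials together.
One would thus like to know which of these tilings can be recognized from their patterns of bounded size.
For undecorated tiles, the answer depends on the arithmetic of the cut, as shown by Levitov \cite{Lev88}, Burkov \cite{Bur88}, Socolar \cite{Soc90} and Le \cite{Le97}.\\

We consider {\em octagonal tilings}, made of rhombi with four edge directions (see Section~\ref{sec:settings} for the definitions).
Such a tiling lifts to a surface of $\R^4$, and it is {\em planar} when this surface stays close to a plane, its {\em slope}.
The slope has {\em weak local rules} if the patterns of some fixed size in its cut and project tiling force any tiling to be planar with a parallel slope.
Its {\em subperiods} are the directions that it contains which have three rational entries.
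Our purpose is a new proof of the main theorem of \cite{BF17}:

\begin{theorem}[Bédaride and Fernique]\label{th:main}
If a plane has weak local rules, then its subperiods determine it, up to translation and algebraic conjugacy.
More precisely, its direction $E$ satisfies one of the following:
\begin{itemize}
\item $E$ is rational, and no other plane has the subperiods of $E$;
\item $E$ has a basis with entries in a real quadratic field, and the only other plane with the subperiods of $E$ is the conjugate of $E$.
\end{itemize}
\end{theorem}

This includes the quadraticity conjectured by Le.
The converse, that a slope determined by its subperiods has weak local rules, is \cite[Cor.~1]{BF15b} and is not discussed here.\\

The proof in \cite{BF17} has two parts.
When there are at most two types of subperiods, the plane is shifted step by step along suitable curves, which produces a non-planar ``staircase''.
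Otherwise, a result of \cite{BF15a} provides a {\em coincidence}, that is, a further quadratic equation on the slope.
An elimination in sixteen subcases, then an independence check in five of them, shows that subperiods can replace this equation.\\

We need neither the staircase, nor coincidences, nor the elimination.
We show directly that {\em the patterns of a given size of an irrational slope allow planar tilings of every nearby slope with the same subperiods} (Proposition~\ref{prop:tilt}; if the slope lies in a rational hyperplane, one stays in this hyperplane).
A slope with weak local rules is thus an isolated point of a rational quadric, and the theorem follows.
This also gives more than Theorem~\ref{th:main}, since the tilings obtained are planar with thickness arbitrarily close to $1$.
This may be compared with \cite{BF20}, where only competitors of thickness exactly $1$ are allowed and the criterion is given by coincidences.\\

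Several ingredients come from earlier work.
Tilting a slope along a family with constant subperiods is the method of Burkov \cite{Bur88} for the Ammann-Beenker tilings, extended in \cite{BF15a} to the $4p$-fold tilings; there, no defect appears.
That a small perturbation creates only sparse flips of a type without subperiod is shown in \cite[Prop.~4]{BF17}, and goes back to the second intersection condition of \cite{Lev88}.
That two subperiods of different types yield complementary rational planes is used in \cite{BF15b} for the converse theorem.
Lemma~\ref{lem:local} is standard (see \cite{Lev88,Le97}) and Lemma~\ref{lem:periodic} is \cite[Prop.~2]{BF15b}; both are proved again here.
What we add is the choice of a pivot (Lemma~\ref{lem:pivot}) and the repair that it makes possible.\\

Section~\ref{sec:settings} fixes the notation and recalls the two classical facts that we use, the cut and project construction and Kronecker's theorem.
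Section~\ref{sec:tilt} contains the construction.
Section~\ref{sec:isolated} deduces Theorem~\ref{th:main}.

\section{Settings}
\label{sec:settings}

Fix pairwise non-collinear vectors $\vec{v}_1,\ldots,\vec{v}_4$ of $\R^2$, and let $\pi:\R^4\to\R^2$ be the linear map which sends the standard basis vector $\vec{e}_k$ to $\vec{v}_k$.
A {\bf tile} is a translate of the image under $\pi$ of a two-dimensional unit face of $\Z^4$, and an {\bf octagonal tiling} is an edge-to-edge tiling of $\R^2$ by such tiles.
Up to translation, it is the one-to-one image of a surface made of unit faces, its {\bf lift}.
We say that $x\in\R^4$ is {\bf above} a subset of $\R^2$ if $\pi x$ belongs to this subset.\\

The letters $E$ and $F$ denote two-dimensional {\em linear} subspaces of $\R^4$.
A tiling is {\bf planar}, with {\bf slope} $\gamma+E$ and {\bf thickness} at most $t$, if it has a lift in the tube $\gamma+E+[0,t]^4$.
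The direction $E$ is unique, because a lift cannot stay at bounded distance from a line.
The tiles which meet a closed disc of diameter $r$ form an {\bf $r$-map}, and the $r$-maps of a tiling, up to translation, form its {\bf $r$-atlas}.

\begin{definition}[weak local rules]\label{def:rules}
The plane $\gamma+E$ has {\em weak local rules} if, for some $r$, every octagonal tiling whose $r$-atlas is included in that of a tiling of slope $\gamma+E$ and thickness $1$ is planar with a slope parallel to $E$.
\end{definition}

One often requires a uniform bound on the thickness as well; we shall not need it.\\

A basis $(u,v)$ of $E$ gives the {\bf Grassmann coordinates} $G_{ij}=u_iv_j-u_jv_i$.
Up to a scalar, the vectors $G=(G_{ij})_{i<j}$ obtained in this way are the non-zero solutions of the {\bf Plücker relation} $G_{12}G_{34}-G_{13}G_{24}+G_{14}G_{23}=0$.
As in \cite{BF17}, slopes are {\bf nondegenerate}: no $G_{ij}$ with $i<j$ vanishes.
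For a suitable basis of the slope of a tiling, one then has
\begin{equation}\label{eq:signs}
G_{ij}\det(\vec{v}_i,\vec{v}_j)>0\qquad(i<j),
\end{equation}
see \cite[Section~2]{BF15a}.
This condition is open, and by the Cauchy-Binet formula it makes $\pi$ bijective on $E$.
Note that the vectors $(G_{1j})_j$ and $(G_{2j})_j$ form a basis of $E$.
The plane $E$ is {\bf rational} if it has a basis in $\Q^4$, and {\bf irrational} if $E\cap\Q^4=\{0\}$.\\

From now on, we fix a slope $\gamma+E$ which satisfies \eqref{eq:signs}, and we denote by $V$ the smallest rational subspace of $\R^4$ containing $E$.
For $k=1,\ldots,4$, let
$$
\varphi_k(x):=\pm\det(u,v,\vec{e}_k,x).
$$
This linear form has kernel $E+\R\vec{e}_k$.
For example, $\pm\varphi_4(x)=x_1G_{23}-x_2G_{13}+x_3G_{12}$.
By nondegeneracy, for $i\neq j$ we have $\varphi_i(\vec{e}_j)\neq 0$, and thus $\ker\varphi_i\cap\ker\varphi_j=E$.
The four kernels cut $\R^4$ into finitely many open cones, whose closures cover $V$.
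We choose the four signs so that $\{x:\varphi_k(x)>0\textrm{ for all }k\}$ is one of these cones, and its closure contains a non-empty open subset of $V$.
For another plane $F$, we write $\psi_k$ for the corresponding forms.
When $F$ is close to $E$, we compute them with the same signs and with a basis close to $(u,v)$, so that $\psi_k$ is close to $\varphi_k$.

\begin{definition}[subperiod]\label{def:subperiod}
A {\em subperiod of type $k$} of $E$ is a relation $\varphi_k(p)=0$ with $p\in\Q^4\setminus\Q\vec{e}_k$.
The index $k$ is {\em rigid} if there is such a relation.
A plane $F$ {\em has the subperiods of $E$} if $\varphi_k(p)=0$ implies $\psi_k(p)=0$, for all $k$ and all $p\in\Q^4$.
\end{definition}

A subperiod of type $k$ is thus a rational linear equation on the three Grassmann coordinates without index $k$, which is the definition of \cite{BF17}.\\

Let us now recall the {\bf cut and project} construction, for $F$ equal or close to $E$.
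Let $a_k$ and $b_k$ be vertices of $[0,1]^4$ where $\varphi_k$, hence also $\psi_k$, is respectively minimal and maximal.
The image of the cube in $\R^4/F$ is an octagon whose sides are parallel to the images of the $\vec{e}_k$'s.
The tube $w+F+[0,1]^4$ is therefore defined by the inequalities $\psi_k(a_k)\leq\psi_k(x-w)\leq\psi_k(b_k)$.
We set
$$
X(w+F):=\{x\in\Z^4~:~\psi_k(x-a_k-w)\geq 0>\psi_k(x-b_k-w)\textrm{ for }k=1,\ldots,4\}.
$$
Under \eqref{eq:signs}, {\em the unit faces whose vertices are in $X(w+F)$ form the lift of an octagonal tiling}.
This is classical when no integer point lies on the boundary of the tube \cite{dB81,GR86,ODK88}.
The general case follows by replacing $w$ with $w-s$, where $s$ is generic, satisfies $\psi_k(s)>0$ for all $k$, and tends to $0$.
We denote by $\mathcal{T}$ the tiling given by $X(\gamma+E)$.
It has slope $\gamma+E$ and thickness $1$.\\

Given $r\geq 0$, we set $R:=r+2D$, where $D$ is the largest diameter of a tile.
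All our tilings will be obtained from the following criterion.

\begin{lemma}\label{lem:local}
Let $Y\subset\Z^4$.
Assume that, above each closed disc of diameter $R$, the set $Y$ coincides with an integer translate of some $X(w+E)$, $w\in\gamma+V$.
Then the unit faces with vertices in $Y$ form the lift of an octagonal tiling whose $r$-atlas is included in that of $\mathcal{T}$.
\end{lemma}

\begin{proof}
A face whose projection meets a disc of diameter $r$ has its vertices above the concentric disc of diameter $R$.
Being the lift of a tiling is a local property, so we get a tiling, and each of its $r$-maps is an $r$-map of the tiling given by some $X(w+E)$, $w\in\gamma+V$.
It remains to find, for each finite set $P\subset X(w+E)$, an integer translate of $P$ in $X(\gamma+E)$.
We have $P\subset X(w-s+E)$ for every small $s\in V$ such that $\varphi_k(s)\geq 0$ for all $k$.
These vectors $s$ fill a non-empty open subset of $V$.
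By Kronecker's theorem, $E+(\Z^4\cap V)$ is dense in $V$.
We can thus choose $s$ with $w-s\in\gamma+E+\Z^4$, and then $X(w-s+E)$ is an integer translate of $X(\gamma+E)$.
\end{proof}

\section{Tilting the slope}
\label{sec:tilt}

The goal of this section is the following statement.

\begin{proposition}\label{prop:tilt}
Assume that $E$ is irrational, and let $r\geq 0$ and $\varepsilon>0$.
If $F\subset V$ has the subperiods of $E$ and is close enough to $E$, then there is a planar tiling with a slope parallel to $F$ and thickness at most $1+\varepsilon$ whose $r$-atlas is included in that of $\mathcal{T}$.
\end{proposition}

Here is the idea.
Near any of its points, the plane $\gamma+F$ can be turned back to a plane parallel to $E$, by pivoting it about a nearby point $w$.
An integer point can enter or leave the tube during this move only by crossing one of its eight sides.
For a well-chosen $w$, no nearby integer point crosses a side of rigid index.
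The other sides are crossed only at sparse places.
We can then correct $X(\gamma+F)$ at each of these places independently.\\

\noindent We begin with the choice of the pivot. Signs take the three values $-$, $0$ and $+$.

\begin{lemma}\label{lem:pivot}
Assume that $E$ is irrational and let $\rho>0$.
There is $M$ such that the following holds for every $F$ which has the subperiods of $E$ and is close enough to $E$.
For each $z\in\R^4$, there is $w\in z+F$ with $|w-z|\leq M$ such that
$$
\varphi_k(x-w)\quad\textrm{and}\quad\psi_k(x-w)\quad\textrm{have the same sign}
$$
for every rigid $k$ and every $x\in\Z^4$ with $|x-z|\leq\rho$.
\end{lemma}

\begin{proof}
After an integer translation, $z\in[0,1]^4$.
Let $B$ be the set of the integer points within distance $\rho$ of $[0,1]^4$; its convex hull contains $z$.
In the plane $\R^4/F$, draw the lines $\psi_k=\psi_k(x)$ for $k$ rigid and $x\in B$.
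We claim that there is a finite set $S\subset\Q^4$, {\em independent of $F$ and $z$}, such that $z$ is congruent modulo $F$ to a convex combination
$$
w=\textstyle\sum_m t_mp_m,\qquad p_m\in S,
$$
where no drawn line strictly separates two of the $p_m$'s.

If no index is rigid, take $S=B$.

If only $k$ is rigid, choose $a,b\in B$ on two consecutive lines which enclose $z$.
Modulo $F$, we have $z\equiv y+\beta\vec{e}_k$ with $y\in[a,b]$.
For $i\neq k$, this gives $\beta=\psi_i(z-y)/\psi_i(\vec{e}_k)$, so $|\beta|$ is bounded by an integer $n$ independent of $F$ and $z$.
Take $S=B\pm n\vec{e}_k$ and use the four points $a\pm n\vec{e}_k$, $b\pm n\vec{e}_k$.

If at least two indices are rigid, then $z$ lies in a parallelogram bounded by drawn lines, hence in one of the bounded closed polygons that the lines cut out.
We use the vertices of this polygon, so it suffices to represent every crossing of two lines by a point of $S$.
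Let $K_k:=\Q^4\cap\ker\varphi_k$.
For distinct rigid $i$ and $j$, the spaces $K_i$ and $K_j$ have dimension at least $2$ over $\Q$, and $K_i\cap K_j=E\cap\Q^4=\{0\}$.
Hence $\Q^4=K_i\oplus K_j$, and for $a,b\in B$ the set
$$
(a+K_i)\cap(b+K_j)
$$
consists of one rational point.
Let $S$ be the set of all these points.
Since $F$ has the subperiods of $E$, the form $\psi_i$ vanishes on $K_i$ and $\psi_j$ vanishes on $K_j$.
The above point thus represents the crossing of the lines $\psi_i=\psi_i(a)$ and $\psi_j=\psi_j(b)$.
The claim is proved.\\

The point $w$ is in the convex hull of $S$, which gives $M$.
For $F$ close enough to $E$, each of the finitely many numbers $\psi_k(x-p)$, with $x\in B$ and $p\in S$, has the sign of $\varphi_k(x-p)$.
This holds by continuity if $\varphi_k(x-p)\neq 0$, and otherwise because $F$ has the subperiods of $E$.
Now fix $x\in B$ and a rigid $k$.
By the claim, the terms of $\psi_k(x-w)=\sum_m t_m\psi_k(x-p_m)$ are all non-negative or all non-positive.
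The terms of $\varphi_k(x-w)=\sum_m t_m\varphi_k(x-p_m)$ have the same signs, one by one.
The two sums thus have the same sign.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tilt}]
The map $\pi$ is injective on $E$, and no $\vec{e}_k$ lies in $E$.
There is thus an integer $\kappa\geq 1$ such that, for $F$ equal or close to $E$:
\begin{itemize}
\item[(a)] $|x|\leq\kappa\,(|\pi x|+\dist(x,F))$ for all $x\in\R^4$;
\item[(b)] a line directed by some $\vec{e}_k$ contains at most $\kappa$ integer points within distance $3$ of $\gamma+F$.
\end{itemize}
Set $L:=8\kappa R$ and $\rho:=\kappa(L+3)+2$.
These constants, and the bound $M$ of Lemma~\ref{lem:pivot}, do not depend on $F$.
Below, $o(1)$ denotes a quantity which tends to $0$ as $F$ tends to $E$, uniformly in all the points involved.

Let $X:=X(\gamma+F)$.
For each $z\in\gamma+F$, choose a point $w_z$ by Lemma~\ref{lem:pivot} and set $X_z:=X(w_z+E)$.
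Note that $w_z\in\gamma+F\subset\gamma+V$.
Call $x\in\Z^4$ a {\em defect} if, for some $z\in\gamma+F$ with $|\pi(x-z)|\leq L$, it belongs to exactly one of $X$ and $X_z$.\\

{\bf Defects lie near non-rigid sides.}
Let $x$ be a defect, let $z$ be as above, and write $w=w_z$.
The vector $w-z$ is bounded and lies in $F$, so it is at distance $o(1)$ from $E$.
Since the unit cube has diameter $2$, the vector $x-z$ is within distance $3$ of $F$ (if $x\in X$) or of $E$ (if $x\in X_z$).
By (a), $|x-z|\leq\rho-2$, and so $|x-w|\leq\rho+M$.
At bounded distance from $w$, the planes $w+E$ and $w+F=\gamma+F$ are $o(1)$ apart.
Hence
\begin{equation}\label{eq:tube}
\dist(x,\gamma+F+[0,1]^4)=o(1).
\end{equation}
In particular, $x$ is within distance $3$ of $\gamma+F$.

As $x$ belongs to exactly one of $X(w+F)$ and $X(w+E)$, there are an index $k$ and a vertex $c\in\{a_k,b_k\}$ such that $\psi_k(x-c-w)$ and $\varphi_k(x-c-w)$ have different signs.
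Choose such a pair $(k,c)$ and call it the {\em label} of $x$.
Since $|x-c-z|\leq\rho$, Lemma~\ref{lem:pivot} shows that $k$ is not rigid.
The signs being different, we also get
\begin{equation}\label{eq:side}
|\psi_k(x-c-\gamma)|=|\psi_k(x-c-w)|\leq|(\psi_k-\varphi_k)(x-c-w)|=o(1).
\end{equation}

{\bf Defects form small clusters.}
Let $x$ and $y$ be defects with the same label $(k,c)$ and such that $|\pi(x-y)|\leq L$.
By (a), $|x-y|\leq\kappa(L+6)$, so $x-y$ belongs to a finite set independent of $F$.
By \eqref{eq:side}, $\psi_k(x-y)=o(1)$, hence $\varphi_k(x-y)=o(1)$.
For $F$ close enough to $E$, this forces $\varphi_k(x-y)=0$.
As $k$ is not rigid, $x-y\in\Z\vec{e}_k$.
There are at most eight labels, so by (b) a set of defects whose projection has diameter at most $L$ has at most $8\kappa$ elements.

Join two defects when their projections are at distance at most $R$, and call {\em clusters} the connected components of this graph.
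A connected set of $8\kappa+1$ defects would have a projection of diameter at most $8\kappa R=L$, which we just excluded.
Every cluster thus has at most $8\kappa$ elements, and its projection has diameter at most $L-R$.\\

{\bf Repair.}
For each cluster $C$, choose $z(C)\in\gamma+F$ above a point of $\pi(C)$.
Let $Y\subset\Z^4$ be the set which coincides with $X_{z(C)}$ on each cluster $C$, and with $X$ elsewhere.

Consider a closed disc $\Delta$ of diameter $R$.
If there are defects above $\Delta$, they all belong to one cluster $C$, and we set $z=z(C)$.
Otherwise, let $z$ be the point of $\gamma+F$ above the center of $\Delta$.
In both cases, every point of $\Delta$ is within distance $L$ of $\pi z$.
Then $Y$ coincides with $X_z$ above $\Delta$: at the defects by construction, and at the other integer points because both sets agree there with $X$.

By Lemma~\ref{lem:local}, $Y$ defines a tiling whose $r$-atlas is included in that of $\mathcal{T}$.
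Each point of $Y$ is in $X$ or is a defect.
By \eqref{eq:tube}, for $F$ close enough to $E$, the lift is thus contained in $\gamma+F+[-\frac{\varepsilon}{2},1+\frac{\varepsilon}{2}]^4$.
\end{proof}

\section{Isolated slopes}
\label{sec:isolated}

Two elementary lemmas now complete the argument.
We state them, derive the theorem, and end with their proofs.

\begin{lemma}\label{lem:isolated}
Assume that $E$ is irrational, and isolated among the planes of $V$ which have its subperiods.
Then $E$ has a basis with entries in a real quadratic field, and the only planes of $\R^4$ with its subperiods are $E$ and its conjugate.
\end{lemma}

\begin{lemma}\label{lem:periodic}
If $E\cap\Q^4$ has dimension $1$, then $\gamma+E$ has no weak local rules.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Assume that $\gamma+E$ has weak local rules.
By Lemma~\ref{lem:periodic}, $E$ is either rational or irrational.
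If it is rational, then all the ratios $G_{ij}/G_{ik}$ are rational, and each of them is fixed by a subperiod.
They determine $G$ up to a scalar, hence $E$.
If $E$ is irrational, apply Proposition~\ref{prop:tilt} with the number $r$ of Definition~\ref{def:rules}.
It shows that a plane $F\subset V$ which has the subperiods of $E$ and is close enough to $E$ must be equal to $E$.
Lemma~\ref{lem:isolated} concludes.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:isolated}]
We first show that $V=\R^4$.
Otherwise, $V$ is the kernel of a non-zero rational linear form $f$.
If $k$ is rigid, then $E$ contains a non-zero vector $p+\xi\vec{e}_k$ with $p\in\Q^4$, and $\xi\notin\Q$ since $E$ is irrational.
From $f(p)+\xi f(\vec{e}_k)=0$ we get $\vec{e}_k\in V$.
For any $F\subset V$ close to $E$, we thus have $\ker\psi_k=F+\R\vec{e}_k=V=\ker\varphi_k$.
All these planes have the subperiods of $E$, so $E$ is not isolated, a contradiction.

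Let $\Lambda\subset\R^6$ be the rational subspace defined by the subperiods of $E$, and let $Q$ be the restriction to $\Lambda$ of the Plücker quadratic form.
The planes with the subperiods of $E$ correspond to the lines of $\Lambda$ on which $Q$ vanishes.
By hypothesis, the zero set of $Q$ reduces, near $G$, to the line $\R G$.
This line is not rational, because $E$ is not.

The radical of $Q$ is a rational subspace on which $Q$ vanishes.
If it contained $G$, it would be equal to $\R G$, which is not rational.
The differential of $Q$ at $G$ is therefore non-zero, and near $G$ the zero set of $Q$ is a hypersurface of $\Lambda$.
Hence $\dim\Lambda=2$.
So $Q$ is a non-zero rational quadratic form in two variables which vanishes on a real irrational line.
It vanishes on exactly two lines, which are defined over a real quadratic field and conjugate to each other.
The vectors $(G_{1j})_j$ and $(G_{2j})_j$, with $G$ suitably scaled, give the required basis.
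\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:periodic}]
Fix $r\geq 0$ and a non-zero vector $p\in E\cap\Z^4$.
The set $X:=X(\gamma+E)$ is $p$-periodic.
Let $\lambda(x)$ be the signed distance from $\pi x$ to the line $\R\,\pi p$.
For $x\in X$, consider the band $\{y\in X-x:0\leq\lambda(y)\leq R\}$.
It is a $p$-periodic subset of $\{y\in\Z^4:\dist(y,E)\leq 2,~0\leq\lambda(y)\leq R\}$, which is finite modulo $p$.
There are thus finitely many bands, and we can find two points $x$ and $x+q$ of $X$ with the same band and $\lambda(q)>R$.

Let $Y$ be the $q$-periodic set which coincides with $X$ where $\lambda(x)\leq\lambda<\lambda(x+q)$.
The two bands being equal, $Y$ still coincides with $X$ up to $\lambda=\lambda(x+q)+R$.
Above any disc of diameter $R$, it thus coincides with an integer translate of $X$.
By Lemma~\ref{lem:local}, it defines a tiling whose $r$-atlas is included in that of $\mathcal{T}$.
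The lift of this tiling has periods $p$ and $q$, so its slope is parallel to the rational plane $\R p+\R q$, which is not $E$.
\end{proof}

\end{document}
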